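\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\s}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Khovanov-Rozansky homology and Elrifai's knots]{A short proof that Khovanov-Rozansky homology detects the braid index of Elrifai's knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawamuro's theorem that the Khovanov-Rozansky version of the Morton-Franks-Williams inequality is sharp on a certain closed $3$-braid and its mirror image, although the classical inequality is not. We write down one cycle in a complex of Soergel bimodules, and its constant term shows that it is not a boundary. The same proof covers an infinite family of knots.
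\end{abstract}

\maketitle

\section{Introduction}

Every oriented knot or link $\K\subset S^3$ is a closed braid, and the least number of strands needed is its {\em braid index}. The HOMFLYPT polynomial bounds this number from below, and so does its categorification by Khovanov and Rozansky \cite{KR}. Kawamuro \cite{K} showed that the second bound can be exact when the first is not. The purpose of this note is to prove her theorem directly from the chain complex.

Our notation follows \cite{K}. A closed braid diagram $D$ has $b_D$ strands and writhe $w_D$. The HOMFLYPT polynomial is determined by
\begin{equation}\label{skein}
aP_{\K_-}-a^{-1}P_{\K_+}=(q-q^{-1})P_{\K_0},\qquad P_{\rm unknot}=1,
\end{equation}
and $d_-(\K)$, $d_+(\K)$ are its lowest and highest $a$-degrees. We write $\overline{H}^{i,j,k}(\K)$ for the reduced HOMFLY homology over $\Q$, graded as in Rasmussen \cite{R}, so that
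$$P_\K(a,q)=\sum_{i,j,k}(-1)^{(k-j)/2}a^jq^i\dim\overline{H}^{i,j,k}(\K).$$
The lowest and highest $j$ with $\overline{H}^{*,j,*}(\K)\neq0$ are denoted by $\de_-(\K)$ and $\de_+(\K)$.

\begin{theorem}[\cite{FW,M} for $d_\pm$; \cite{DGR,Wu} for $\de_\pm$]\label{MFW}
Every closed braid diagram $D$ of $\K$ satisfies
$$w_D-b_D+1\ \le\ \de_-(\K)\ \le\ d_-(\K)\ \le\ d_+(\K)\ \le\ \de_+(\K)\ \le\ w_D+b_D-1.$$
\end{theorem}

The bounds on $d_\pm$ form the {\em Morton-Franks-Williams} (MFW) {\em inequality}, and those on $\de_\pm$ the {\em KR-MFW inequality}.

\begin{definition}\label{sharp}
We say that the MFW inequality is {\em sharp} on $\K$ if some diagram $D$ of $\K$ has both $d_-(\K)=w_D-b_D+1$ and $d_+(\K)=w_D+b_D-1$. Sharpness of the KR-MFW inequality is defined in the same way with $\de_\pm$.
\end{definition}

In either case $D$ realizes the braid index. For $n\ge1$, let $\K_n$ be the closure of the $3$-braid
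$$\beta_n:=(\s_1\s_2\s_2\s_1)^{2n}\,\s_1\,\s_2^{-2n-1}.$$
This braid has writhe $6n$ and permutes its strands cyclically, so $\K_n$ is a knot. These knots were found by Elrifai \cite{E}. The case $n=1$ of the following statement is the main theorem of \cite{K}, where $\K_1$ is called $\K^\star$.

\begin{theorem}\label{main}
For every $n\ge1$, the KR-MFW inequality is sharp on $\K_n$ and on its mirror image $\overline{\K_n}$, and the MFW inequality is sharp on neither.
\end{theorem}

The difficulty is to find homology in the degree $j=6n-2$, where the Euler characteristic vanishes. We read it off from the shape of the word $\beta_n$.

\begin{theorem}\label{insert}
Let $\beta$ be a braid word on $b$ strands, with writhe $w$ and closure $\K$. Suppose that $\beta$ can be built from the empty word by repeatedly inserting, at any position, a letter $\s_i$ or a pair $\s_i\s_i^{-1}$. Then $\de_-(\K)=w-b+1$.
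\end{theorem}

The proof in \cite{K} resolves $\K_1$ into simpler links, shows that several of them are KR-thin, and lists possible generators by means of two skein exact sequences. It then compares the list with the separately computed Khovanov homology of $\K_1$, using Rasmussen's spectral sequence.

A second route is available in the literature. The words in Theorem~\ref{insert} represent quasipositive braids, and the quasipositivity of $\K_n$ is already used in \cite{K} for another purpose. Plamenevskaya \cite{P} proved that her transverse class in Khovanov homology is nonzero for quasipositive braids, and Wu \cite{Wu} did the same in every $sl(N)$ homology. For knots, Theorem~\ref{insert} can be deduced from Wu's result by letting $N\to\infty$ and applying Rasmussen's comparison theorem \cite[Theorem 1]{R}. We therefore do not claim its statement as new, and the idea of a class detected at the oriented resolution is due to Plamenevskaya and Wu.

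Our contribution is to carry out that idea in the HOMFLY complex itself, where it takes two small calculations in one bimodule. No $sl(N)$ homology, cobordism map, exact sequence, spectral sequence or machine computation is needed. Besides Theorem~\ref{MFW}, we quote only general facts: the description of $\overline H$ by bimodules, its behavior under reflection, and the representations of the Hecke algebra on three strands.

Section~\ref{sec2} deduces Theorem~\ref{main} from Theorem~\ref{insert}, and Section~\ref{sec3} proves Theorem~\ref{insert}. Section~\ref{sec4} contains two remarks which the proofs do not use.

\section{Proof of Theorem~\ref{main}}\label{sec2}

We begin with the polynomial. The next lemma is due to Elrifai \cite{E}, and we include a proof by Birman's device of inverting the Burau matrix \cite{B}.

\begin{lemma}\label{poly}
The knot $\K_n$ and the torus knot $T_{2,6n+1}$ have the same HOMFLYPT polynomial. In particular, $d_-(\K_n)=6n$ and $d_+(\K_n)=6n+2$.
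\end{lemma}

\begin{proof}
For a $3$-braid $\beta$ with writhe $w$ and closure $\widehat\beta$, consider $a^{-w}P_{\widehat\beta}$. By \eqref{skein}, this defines a trace on the Hecke algebra, which is the quotient of the group algebra over $\Q(a,q)$ by the relations $\s_i^{-1}-\s_i=q-q^{-1}$. The Hecke algebra is split semisimple \cite{J}, so the trace is a linear combination of irreducible characters. There are three of these. Two are one-dimensional and depend only on $w$. The third is the character of the Burau representation
$$\rho(\s_1)=\begin{pmatrix}-q&1\\0&q^{-1}\end{pmatrix},\qquad
\rho(\s_2)=\begin{pmatrix}q^{-1}&0\\1&-q\end{pmatrix}.$$
Thus $P_{\widehat\beta}$ is determined by $w$ and $\operatorname{tr}\rho(\beta)$.

Since $\rho(\s_1\s_2\s_1)=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$, the full twist $\Delta^2=(\s_1\s_2\s_1)^2=(\s_1\s_2\s_2\s_1)\s_2^2$ acts as the identity. Hence $\rho(\beta_n)=\rho(\s_2^{-4n}\s_1\s_2^{-2n-1})$, which is conjugate to $\rho(\s_1\s_2^{-6n-1})$. This $2\times2$ matrix has determinant $1$, so it has the same trace as its inverse $\rho(\s_2^{6n+1}\s_1^{-1})$. The braid $\s_2^{6n+1}\s_1^{-1}$ also has writhe $6n$, and its closure is $T_{2,6n+1}$. The degrees follow from the standard formula
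$$P_{T_{2,2m+1}}=a^{2m}\sum_{r=0}^{m}q^{2m-4r}-a^{2m+2}\sum_{r=0}^{m-1}q^{2m-2-4r}$$
with $m=3n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Inserting $\s_2\s_2^{-1}$ in the middle $2n+1$ times turns the empty word into $\s_2^{2n+1}\s_2^{-2n-1}$. The positive word $(\s_1\s_2\s_2\s_1)^{2n}\s_1$ contains $4n\ge2n+1$ letters $\s_2$, so inserting positive letters then produces $\beta_n$. Theorem~\ref{insert}, with $w=6n$ and $b=3$, gives
$$\de_-(\K_n)=w-b+1=6n-2.$$
By Lemma~\ref{poly} and Theorem~\ref{MFW},
$$6n+2=d_+(\K_n)\le\de_+(\K_n)\le w+b-1=6n+2.$$
So the KR-MFW inequality is sharp on $\K_n$. The MFW inequality is not, because every closed braid diagram $D$ of $\K_n$ has
$$w_D-b_D+1\le\de_-(\K_n)=6n-2<6n=d_-(\K_n).$$

Finally, every knot $\K$ satisfies $\overline H^{i,j,k}(\overline\K)\cong\overline H^{-i,-j,-k}(\K)$; see \cite[Corollary 1.12]{GHMN} and, for this form, \cite[Section 2]{NS}. Therefore $\de_\pm(\overline\K)=-\de_\mp(\K)$ and $d_\pm(\overline\K)=-d_\mp(\K)$. Reflecting a diagram preserves $b_D$ and negates $w_D$, so both conclusions pass to $\overline{\K_n}$.
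\end{proof}

\section{Proof of Theorem~\ref{insert}}\label{sec3}

We recall the complexes of Rouquier \cite{Ro} and their relation to $\overline H$, found by Khovanov \cite{Kh}. Internal grading shifts play no role and are omitted.

Put $\al_i=x_i-x_{i+1}$ and $R=\Q[\al_1,\dots,\al_{b-1}]$. Let $R_i\subset R$ be the subring fixed by $x_i\leftrightarrow x_{i+1}$. Then $R=R_i\oplus R_i\al_i$ and $\al_i^2\in R_i$. The $R$-bimodule $B_i=R\otimes_{R_i}R$ is free as a left module, with basis $1\otimes1$ and $1\otimes\al_i$.

An element $v$ of a bimodule $M$ is {\em central} if $fv=vf$ for all $f\in R$, and $M^R$ denotes the set of such elements. For example,
$$c_i:=\al_i\otimes1+1\otimes\al_i\in B_i$$
is central, since it commutes with $R_i$ and with $\al_i$. Let $\mu(f\otimes g)=fg$, and define complexes of bimodules
$$F(\s_i)=\bigl[\,B_i\xrightarrow{\ \mu\ }R\,\bigr],\qquad
F(\s_i^{-1})=\bigl[\,R\xrightarrow{\ 1\mapsto c_i\ }B_i\,\bigr],$$
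with $R$ in cohomological degree $0$ in both. For a word $\beta$, let $F(\beta)$ be the tensor product over $R$ of the complexes of its letters, with $d(u\otimes v)=du\otimes v+(-1)^{|u|}u\otimes dv$. The empty word gives $R$.

Khovanov's theorem \cite[Theorem 1]{Kh} computes $\overline H$ by applying Hochschild homology $\HH_p$ to each term of $F(\beta)$. In the normalization of \cite[Section 2]{R}, it reads
\begin{equation}\label{dictionary}
\overline H^{*,\,w+b-1-2p,\,*}(\K)\cong H^*\bigl(\HH_p(F(\beta))\bigr),
\end{equation}
where $\beta$ has $b$ strands, writhe $w$ and closure $\K$. (Our convention for crossings is that of \cite{R,GHMN}; the opposite one is used in \cite{Kh}.) Since $R$ has $b-1$ variables, the Koszul resolution gives $\HH_{b-1}(M)=M^R$. The case of \eqref{dictionary} that we need is thus
\begin{equation}\label{bottom}
\overline H^{*,\,w-b+1,\,*}(\K)\cong H^*\bigl(F(\beta)^R\bigr).
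\end{equation}

Choosing the term $R$ at every letter gives a summand $R$ of $F^0(\beta)$, which we call the {\em oriented summand}. For $v\in F^0(\beta)$, let $\ep(v)\in\Q$ be the constant term of the component of $v$ in this summand.

\begin{proof}[Proof of Theorem~\ref{insert}]
We shall establish two claims.

\begin{claim}\label{boundary}
For any word $\beta$ and any central $y\in F^{-1}(\beta)$, we have $\ep(dy)=0$.
\end{claim}

\begin{claim}\label{cycle}
If $\beta$ is as in the theorem, there is a central $z\in F^0(\beta)$ with $dz=0$ and $\ep(z)=1$.
\end{claim}

Together they say that $z$ is a cycle of $F(\beta)^R$ which is not a boundary. By \eqref{bottom}, $\overline H^{*,w-b+1,*}(\K)\ne0$, and Theorem~\ref{MFW} gives $\de_-(\K)=w-b+1$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{boundary}]
The only summands of $F^{-1}(\beta)$ from which $d$ reaches the oriented summand are copies of the $B_i$, one for each positive letter, and each of them maps to it by $\mu$. The component of $y$ in such a copy is a central element $v=f\otimes1+g\otimes\al_i$. Comparing the coefficients of $1\otimes\al_i$ in $v\al_i=\al_iv$ gives $f=\al_ig$. So $\mu(v)=2\al_ig$ has no constant term.
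\end{proof}

\begin{proof}[Proof of Claim~\ref{cycle}]
We first find, for each of the two inserted words $\tau$, a central cycle $z_\tau\in F^0(\tau)$ whose component in the oriented summand is $1$. For $\tau=\s_i$, take $z_\tau=1\in R$. For $\tau=\s_i\s_i^{-1}$, the differential from degree $0$ to degree $1$ is
$$d\colon R\oplus(B_i\otimes_RB_i)\longrightarrow B_i,\qquad d(f,u)=fc_i+(\mu\otimes\id)(u).$$
In $B_i\otimes_RB_i=R\otimes_{R_i}R\otimes_{R_i}R$, put
$$e=\al_i\otimes1\otimes1+1\otimes1\otimes\al_i.$$
This element is central, being the image of $c_i$ under the bimodule map $f\otimes g\mapsto f\otimes1\otimes g$. Also $(\mu\otimes\id)(e)=c_i$. Hence we may take $z_\tau=(1,-e)$, which is the cycle underlying the usual map for the second Reidemeister move \cite{Ro}.

In both cases $f\mapsto fz_\tau$ is a chain map of bimodules $R\to F(\tau)$. For any words $\beta'$ and $\beta''$, tensoring it with identity maps gives a chain map of bimodules
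$$F(\beta'\beta'')=F(\beta')\otimes_RR\otimes_RF(\beta'')\longrightarrow F(\beta'\tau\beta'').$$
This map takes central cycles of degree $0$ to central cycles of degree $0$, and it leaves the component in the oriented summand unchanged. Start from $1\in R$ for the empty word, and apply one such map for each insertion. The result is the required $z$.
\end{proof}

\section{Quasipositive braids and Elrifai's second family}\label{sec4}

\begin{remark}
Theorem~\ref{insert} applies to every quasipositive braid. Indeed, in a factor $u\s_iu^{-1}$ we may take $u$ to be a positive word, after multiplying it by a power of the central full twist. The factor is then built by nested insertions of pairs, followed by the insertion of $\s_i$.
\end{remark}

\begin{remark}
Elrifai's other family consists of the closures $\mathcal L_n$ of
$$\lambda_n:=(\s_1\s_2\s_2\s_1)^{2n+1}\s_1\s_2^{-2n+1},\qquad n\ge1.$$
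These are knots, and $\lambda_n$ has writhe $6n+6$. Theorem~\ref{insert} applies to $\lambda_n$ as it did to $\beta_n$, and gives $\de_-(\mathcal L_n)=6n+4$.

For the other end we quote \cite[Theorem 1.5]{GHMN}: for every braid $\beta$, the complexes $F(\beta)^R$ and $\HH_0(F(\Delta^2\beta))$ are homotopy equivalent up to a shift. (It is stated there over $\Q[x_1,\dots,x_b]$, which only tensors both homologies with a polynomial ring in one variable.) Since $\lambda_n$ is conjugate to $\Delta^2\beta_n$ and $H^*(F(\beta_n)^R)\neq0$, formula \eqref{dictionary} with $p=0$ gives $\de_+(\mathcal L_n)=6n+8$. So the KR-MFW inequality is sharp on $\mathcal L_n$ and on its mirror image.

According to Elrifai's classification \cite{E}, as stated in \cite[Theorem 1.5]{K}, the only knots and links of braid index three on which the MFW inequality fails to be sharp are the $\K_n$, the $\mathcal L_n$ and their mirror images. Combined with that classification, the above shows that the KR-MFW inequality is sharp on every knot and link of braid index three.
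\end{remark}

\end{document}
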